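\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Add}{Add}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\rest}{{\upharpoonright}}

\title{Raising and lowering $2^\kappa$ at a strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

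\begin{abstract}
Usuba showed that any strongly compact cardinal $\kappa$ can be made indestructible under $\Add(\kappa,\delta)$, so that $2^\kappa$ can be raised at will. Apter, Dimopoulos and Usuba asked whether $2^\kappa$ can also be lowered to $\kappa^+$. We first extend Usuba's theorem to a class of partial orderings which includes iterated Hechler forcing. We then give a negative answer to the question for a class of forcing which contains all proper forcing and all forcing with a closure point below $\kappa$. Starting from a supercompact cardinal, we build a model in which $\kappa$ is strongly compact, $2^\kappa$ has any prescribed value, and no forcing in this class can collapse any $\kappa^{+n}$ while keeping $\kappa$ strongly compact.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Easton's theorem, the continuum function on the regular cardinals can be changed almost freely by forcing. Laver \cite{laver} showed that at and above a supercompact cardinal this can be done without losing the supercompactness. Strongly compact cardinals share some of the effects of supercompact cardinals on cardinal arithmetic. Solovay \cite{solovay} proved that SCH holds above them, and You \cite{you} recently answered a question of Woodin by proving that GCH below a strongly compact cardinal implies GCH everywhere. Much less is known about what can be forced while preserving one.

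Hamkins \cite{lottery} made an arbitrary strongly compact cardinal $\kappa$ indestructible under $\Add(\kappa,1)$, and Usuba \cite[Theorem 3.1]{adu} did the same for all $\Add(\kappa,\delta)$. It follows that \emph{if $2^\kappa=\kappa^+$}, then $2^\kappa$ can be given any value of cofinality greater than $\kappa$ with $\kappa$ remaining strongly compact \cite[Corollary 3.2]{adu}. To remove the hypothesis, one would have to force GCH at $\kappa$ from strong compactness alone. Whether this is possible is Question 5.1 of \cite{adu}. It is possible when $\kappa$ is also $2^\kappa$-supercompact, by \cite[Theorem 4.5]{lottery}.

Our main result, Theorem \ref{thm:main}, shows that the hypothesis cannot be removed by any forcing which is \emph{tame}. Roughly, this means that the forcing preserves stationary sets of ordinals of countable cofinality, with some exceptions allowed below $\kappa$. Proper forcing is tame, as is forcing with a closure point below $\kappa$. So the class contains all reverse Easton iterations of closed forcing and all the preparations of \cite{adu,lottery,laver}. We obtain a model in which $\kappa$ is strongly compact, $2^\kappa=\kappa^{++}$, and every tame forcing which makes $2^\kappa=\kappa^+$ destroys the strong compactness of $\kappa$. In this model, the values of $2^\kappa$ which tame forcing can achieve with $\kappa$ strongly compact are exactly those given by Usuba's theorem. We do not settle the question for arbitrary forcing.

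The closest earlier negative results concern closed forcing at $\kappa$. Hamkins and Shelah \cite{hs} showed that after small forcing, $\kappa$-closed forcing destroys strong compactness; this says nothing about forcing which first prepares $\kappa$ again. Hamkins \cite{lottery} and Apter and Hamkins \cite{ah} showed that if closure point forcing makes $\kappa$ indestructible under all $\kappa$-directed closed forcing, then $\kappa$ was supercompact. Their arguments collapse cardinals to $\kappa$. They do not apply to $\Add(\kappa^+,1)$, which forces GCH at $\kappa$ without adding subsets of $\kappa$.

Our obstruction is a pattern of stationary reflection. It is compatible with strong compactness, but after a collapse it contradicts a diagonal reflection principle of the kind studied in \cite{flh}. To obtain the pattern, we use Solovay's method of reading $j``\mu$ off a partition into stationary sets, and Magidor's iteration of Prikry forcing \cite{magidor}. Iterations which singularise cardinals above $\alpha$ together with $\alpha$ appear in work of Apter and Gitik \cite{ag}. The nearest precedent for our model is due to Krueger \cite{krueger}. In his model, $\kappa$ is strongly compact and $\{x\in\Pw_\kappa\kappa^+\mid \mathrm{ot}(x)=(x\cap\kappa)^+\}$ is non-stationary.

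The paper is organised as follows. Section \ref{sec:prelim} fixes terminology and lists the known results we use. In Section \ref{sec:raise} we extend Usuba's indestructibility theorem beyond Cohen forcing. Section \ref{sec:lower} contains the main theorem, and Section \ref{sec:ques} lists some questions which remain open.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{cummings,jech}, where the standard facts on iterations and on lifting embeddings can be found. We write $p\le q$ when $p$ is stronger than $q$. A partial ordering is \emph{$\rho$-closed} if decreasing sequences of length less than $\rho$ have lower bounds. It is \emph{${\le}\rho$-strategically closed} if the player who moves at even and limit stages can always continue a decreasing sequence through stage $\rho$. Such forcing adds no $\rho$-sequences of ordinals. It is \emph{${<}\alpha$-strategically closed} if this holds for all $\rho<\alpha$. The model $L(\Ord^\kappa)$ is the least inner model of ZF containing all $\kappa$-sequences of ordinals.

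We write $E^\gamma_\omega$ for the set of ordinals below $\gamma$ of cofinality $\omega$. By convention, only ordinals of uncountable cofinality have stationary subsets. Thus a non-stationary set stays non-stationary in any outer model. Proper forcing preserves the stationarity of subsets of $E^\gamma_\omega$. For regular $\rho$, $\rho$-c.c.\ forcing preserves stationary subsets of ordinals of cofinality at least $\rho$.

\begin{defn}\label{defn:tame}
An outer model $W$ of $V$ is \emph{$\kappa$-tame} if there is an infinite $\delta_0<\kappa$ such that every $V$-regular $\delta>\delta_0$ satisfies one of the following.
\begin{enumerate}
\item[(T1)] Every subset of $(E^\delta_\omega)^V$ which is stationary in $V$ is stationary in $W$.
\item[(T2)] $\delta<\kappa$, and $(E^\delta_\omega)^V$ is not stationary in $W$.
\end{enumerate}
A partial ordering is \emph{$\kappa$-tame} if its generic extensions are.
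\end{defn}

For inaccessible $\kappa$, any forcing $\q*\dot\R$ with $|\q|<\kappa$ and $\dot\R$ proper is $\kappa$-tame. This includes all forcing with a closure point below $\kappa$. Clause (T2) also permits changing cofinalities below $\kappa$ to $\omega$. A proper extension of a $\kappa$-tame outer model is again $\kappa$-tame.

\begin{rmrk}\label{rmrk:agree}
Suppose $W$ and $\delta_0$ are as above, $\cf^V(\gamma)>\delta_0$, and $(E^\gamma_\omega)^V$ is stationary in $W$. Then $V$ and $W$ agree on which subsets of $(E^\gamma_\omega)^V$ from $V$ are stationary in $\gamma$. To see this, pull back along a continuous increasing cofinal map $\cf^V(\gamma)\to\gamma$ in $V$, and note that (T2) fails at $\cf^V(\gamma)$.
\end{rmrk}

We use two facts about strongly compact cardinals. The first is a consequence of SCH above $\kappa$.

\begin{prop}[\cite{solovay}]\label{prop:solovay}
If $\kappa$ is strongly compact, $\theta\ge2^\kappa$ and $\cf(\theta)>\kappa$, then $\theta^\kappa=\theta$.
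\end{prop}

\begin{prop}[{\cite[Section 1]{lottery}}]\label{prop:fast}
Let $\kappa$ be strongly compact. Fast function forcing is $\omega_1$-closed, has size $\kappa$, and adds a function $f:\kappa\to\kappa$ with the \emph{Menas property}: for every $\chi\ge\kappa$ there is a $\kappa$-complete fine ultrafilter on $\Pw_\kappa\chi$ whose ultrapower $j:V\to M$ satisfies $|[id]|^M<j(f)(\kappa)$.
\end{prop}

Finally, we recall some Prikry-type forcing; see \cite[Sections 1 and 6.1]{gitik}. Let $\alpha$ be measurable, and for $k<\omega$ let $U_k$ be a uniform $\alpha$-complete ultrafilter on a regular cardinal $\nu_k\ge\alpha$. A condition in the associated \emph{tree Prikry forcing at $\alpha$} is a tree of finite sequences with a trunk, in which each node of length $k$ extending the trunk has its set of immediate successors in $U_k$. Conditions are ordered by inclusion, and $\le^*$ is inclusion with the same trunk. The order $\le^*$ is $\alpha$-closed, and two conditions with the same trunk have a common $\le^*$-extension. The \emph{Prikry property} holds: every statement is decided by a $\le^*$-extension of any given condition. Every cardinal occurring infinitely often among the $\nu_k$ gets cofinality $\omega$.

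A \emph{Magidor iteration} $\langle\MM_\alpha,\dot\q_\alpha\rangle$ of such forcings has full support, but in each condition all but finitely many coordinates are forced to be $\le^*1$. Likewise, an extension is a $\le^*$-extension at all but finitely many coordinates. We write $p\le^*q$ if there are no exceptional coordinates, and call $p$ \emph{pure} if $p\le^*1$.

\begin{prop}[{\cite{magidor}, \cite[Section 6.1]{gitik}}]\label{prop:magidor}
Consider a Magidor iteration in which each $\dot\q_\alpha$ is trivial or a tree Prikry forcing at $\alpha$. For $\beta\le\alpha$, $\MM_\alpha$ factors as $\MM_\beta*\dot\MM_{tail}$, and the following are forced. The tail has the Prikry property, any two of its pure conditions have a common pure extension, and its order $\le^*$ is $\rho$-closed, where $\rho$ is its first non-trivial stage. In particular, the tail adds no bounded subsets of $\rho$.
\end{prop}

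\section{Results on raising $2^\kappa$}\label{sec:raise}

Let $\kappa$ be inaccessible. A \emph{stem} is a function whose domain is a set of fewer than $\kappa$ ordinals and whose values lie in ${}^{<\kappa}\kappa$. For stems $u$ and $v$, write $u\sqsubseteq v$ if $\dom(u)\subseteq\dom(v)$ and $u(i)\subseteq v(i)$ for all $i\in\dom(u)$.

\begin{defn}
A pair $(\q,t)$ is \emph{$\kappa$-stemmed} if $\q$ is a partial ordering, $t$ assigns a stem to each condition, and the following hold.
\begin{enumerate}
\item[(S1)] If $p\le q$, then $t(q)\sqsubseteq t(p)$.
\item[(S2)] Every decreasing sequence of length less than $\kappa$ has a lower bound whose stem is the coordinatewise union of the stems in the sequence.
\item[(S3)] If $X\subseteq\q$, $|X|<\kappa$ and $\bigcup_{p\in X}t(p)$ is a function, then $X$ has a lower bound.
\end{enumerate}
\end{defn}

Such a $\q$ is $\kappa$-closed by (S2), and $\kappa^+$-c.c.\ by (S3) and the $\Delta$-system lemma. The set of stems with domain contained in $\delta$, with $t$ the identity, is a $\kappa$-stemmed version of $\Add(\kappa,\delta)$ which lies in $L(\Ord^\kappa)$. So the next theorem contains \cite[Theorem 3.1]{adu}. The function $\pi$ in its proof is Usuba's, and the last step goes back to Menas \cite{menas}. The new point is the construction of the master condition.

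\begin{thm}\label{thm:raise}
Let $\kappa$ be strongly compact. There is an $\omega_1$-closed partial ordering of size $\kappa$ which forces that $\kappa$ is strongly compact, and that it remains so after forcing with $\q$ whenever $(\q,t)\in L(\Ord^\kappa)$ is $\kappa$-stemmed.
\end{thm}

\begin{proof}
By Proposition \ref{prop:fast}, we may assume that $f:\kappa\to\kappa$ has the Menas property. Let $\p$ be the Easton support iteration of length $\kappa$ which is trivial except at inaccessible $\alpha$ with $f``\alpha\subseteq\alpha$. At such a stage, it forces with the lottery sum \cite{lottery} of all $\alpha$-closed partial orderings of rank less than $f(\alpha)$. Let $G\subseteq\p$ be $V$-generic. In $V[G]$, let $(\q,t)\in L(\Ord^\kappa)$ be $\kappa$-stemmed, possibly trivial, and let $g\subseteq\q$ be $V[G]$-generic.

Fix $\lambda\ge\kappa$. Choose a cardinal $\chi$ greater than $|\q|$, the rank of $(\q,t)$, and the size of $\Pw(\Pw_\kappa\lambda)$ in $V[G][g]$. Let $j:V\to M$ witness the Menas property for $\chi$, and put $s=[id]$ and $\nu=|s|^M$. Then $j``\chi\subseteq s$ and $\chi\le\nu<j(f)(\kappa)$. Suppose $h_i$ represents the ordinal $i$ for each $i<\chi$. Then $x\mapsto\langle h_i(x)\mid i\in x\rangle$ represents a function $\pi\in M$ on $s$ with $\pi(j(i))=i$ for all $i<\chi$. We may assume that $\pi:s\to\chi$.

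Since ${}^\kappa M\subseteq M$ and $\p$ has size $\kappa$, $M[G]$ is closed under $\kappa$-sequences in $V[G]$. Hence $(\q,t)\in M[G]$. By the chain condition, $M[G][g]$ is closed under $\kappa$-sequences in $V[G][g]$. Below a condition opting for $\q$ at stage $\kappa$, we have $j(\p)=\p*\dot\q*\dot\p_{tail}$, where $\p_{tail}$ is $\nu^+$-closed in $M[G][g]$. Let $H\subseteq\p_{tail}$ be $V[G][g]$-generic, and lift $j$ to
$$j:V[G]\to N=M[G][g][H].$$

For $i<\chi$, let $x_i=\bigcup\{t(p)(i)\mid p\in g,\ i\in\dom(t(p))\}$. The sequence $\langle x_i\mid i<\chi\rangle$ belongs to $N$. Call $r\in j(\q)$ \emph{faithful} if its stem $j(t)(r)$ is a restriction of the function $\langle x_{\pi(\xi)}\mid\xi\in s\rangle$. Fix a surjection $e:\chi\to\q$ in $V[G]$.

\begin{claim*}
For every $p\in g$, $j(p)$ has a faithful extension.
\end{claim*}

\begin{proof}
As $\q$ is $\kappa$-closed, any fewer than $\kappa$ members of $g$ have a lower bound in $g$. So in $V[G][g]$ there is a decreasing sequence $\langle p_\eta\mid\eta<\kappa\rangle$ in $g$ with $p_0=p$, such that $x_i\rest\eta\subseteq t(p_{\eta+1})(i)$ for all $i\in\dom(t(p_\eta))$. Let $a=\bigcup_{\eta<\kappa}\dom(t(p_\eta))$, and write $p_\eta=e(i_\eta)$.

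The sequence $\langle j(i_\eta)\mid\eta<\kappa\rangle$ lies in $V[G][g]$, and hence in $M[G][g]$. Applying $j(e)$ shows that $\langle j(p_\eta)\mid\eta<\kappa\rangle\in N$. The stem of $j(p_\eta)$ is $\{\langle j(i),t(p_\eta)(i)\rangle\mid i\in\dom(t(p_\eta))\}$. Since $\kappa<j(\kappa)$, (S2) in $N$ gives a lower bound with stem $\{\langle j(i),x_i\rangle\mid i\in a\}$. This condition is faithful.
\end{proof}

Working in $N$, choose a faithful $r_\xi\le j(e)(\xi)$ for every $\xi\in s$ for which there is one. These are fewer than $j(\kappa)$ conditions, and the union of their stems is a function. By (S3), they have a lower bound $r$. By the Claim, $r\le j(p)$ for all $p\in g$. Let $K\subseteq j(\q)$ be $V[G][g][H]$-generic with $r\in K$, and lift $j$ to $j:V[G][g]\to N[K]$.

Let $\vec X=\langle X_i\mid i<\chi\rangle$ list $\Pw(\Pw_\kappa\lambda)$ in $V[G][g]$, and put
$$B=\{\xi\in s\mid s\cap j(\lambda)\in j(\vec X)_\xi\}.$$
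The forcing $\p_{tail}*j(\dot\q)$ adds no $\nu$-sequences to $M[G][g]$, so $B\in M[G][g]$. Therefore
$$\{X_i\mid j(i)\in B\}=\{X\mid s\cap j(\lambda)\in j(X)\}$$
belongs to $V[G][g]$, where it is a $\kappa$-complete fine ultrafilter on $\Pw_\kappa\lambda$. Since $\lambda$ was arbitrary, Theorem \ref{thm:raise} follows.
\end{proof}

Cohen forcing makes the bounding number $\mathfrak b_\kappa$ equal to $\kappa^+$. Theorem \ref{thm:raise} allows any regular value.

\begin{cor}\label{cor:hechler}
Suppose $\kappa$ is strongly compact, $\beta$ is regular, and $\kappa<\beta\le\theta=\theta^\kappa$. Then there is a forcing extension, preserving cofinalities above $\kappa$, in which $\kappa$ is strongly compact, $\mathfrak b_\kappa=\mathfrak d_\kappa=\beta$, and $2^\kappa=\theta$.
\end{cor}

\begin{proof}
After the preparation of Theorem \ref{thm:raise}, iterate $\kappa$-Hechler forcing with ${<}\kappa$-support for $\theta+\beta$ stages. Hechler conditions are pairs $(u,h)\in{}^{<\kappa}\kappa\times{}^\kappa\kappa$. We have $(u',h')\le(u,h)$ if $u\subseteq u'$, $h\le h'$ pointwise, and $u'(\eta)\ge h(\eta)$ for all $\eta\in\dom(u')\setminus\dom(u)$. As usual, we restrict to conditions with $p(i)=(\check u_i,\dot h_i)$ on their support, where $\dot h_i$ is a nice name. Put $t(p)(i)=u_i$.

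Then (S1) is clear. For (S2) and (S3), take at each coordinate the union of the $u_i$ and a name for the pointwise supremum of the $\dot h_i$. By the chain condition and induction on the length, every condition is coded by a $\kappa$-sequence of ordinals. The definition of the iteration quantifies only over objects so coded, so the iteration and $t$ lie in $L(\Ord^\kappa)$. Hence $\kappa$ remains strongly compact. The generic functions added at a cofinal set of stages of order type $\beta$ form a scale, and counting nice names gives $2^\kappa=\theta$.
\end{proof}

\section{Results on lowering $2^\kappa$}\label{sec:lower}

We now come to the main theorem.

\begin{thm}\label{thm:main}
Suppose GCH holds, $\kappa$ is supercompact, and $\theta$ is a cardinal with $\cf(\theta)>\kappa$. There is a forcing extension $\bar V$, preserving cofinalities above $\kappa$, in which $\kappa$ is strongly compact, $2^\kappa=\theta$, and the following holds. If $W$ is a $\kappa$-tame outer model of $\bar V$ in which $\kappa$ is strongly compact, then $(\kappa^{+n})^W=(\kappa^{+n})^{\bar V}$ for every $n<\omega$.
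\end{thm}

We begin with the principle which prevents the collapse.

\begin{defn}
Let $\mu$ be regular and uncountable. The \emph{trace} of a sequence $\vec S=\langle S_\xi\mid\xi<\mu\rangle$ of sets of ordinals at $\gamma$ is
$$\tr(\vec S,\gamma)=\{\xi<\mu\mid S_\xi\cap\gamma\text{ is stationary in }\gamma\}.$$
The principle $\CT(\mu)$ asserts that there is a sequence $\vec S$ of $\mu$ pairwise disjoint stationary subsets of $E^{\mu^+}_\omega$ such that for every $\gamma<\mu^+$, $\tr(\vec S,\gamma)$ has a countable (possibly empty) cofinal subset.
\end{defn}

\begin{prop}\label{prop:obstruction}
Suppose $\mu\ge\kappa$ and $\CT(\mu)$ holds in $V$. Let $W$ be a $\kappa$-tame outer model in which $\kappa$ is strongly compact and $\mu$ is regular. Then $(\mu^+)^V$ is a cardinal in $W$.
\end{prop}

\begin{proof}
Let $\lambda=(\mu^+)^V$, let $\vec S$ witness $\CT(\mu)$, and let $\delta_0$ witness tameness. Work in $W$, and suppose that $|\lambda|=\mu$. By (T1), the sets $S_\xi$ are still stationary. As they are disjoint, every club in $\lambda$ has size at least $\mu$, so $\cf(\lambda)=\mu$. Fix a continuous increasing cofinal map $h:\mu\to\lambda$, and let
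$$T_\xi=\{\zeta\in E^\mu_\omega\mid h(\zeta)\in S_\xi\}\qquad(\xi<\mu).$$
These are pairwise disjoint stationary subsets of $\mu$. By disjointness, the set $C$ of $\eta<\mu$ such that $T_\xi\cap\eta=\emptyset$ for all $\xi\ge\eta$ is a club.

Let $j:W\to N$ be the ultrapower by a $\kappa$-complete fine ultrafilter on $\Pw_\kappa\mu$, and let $\gamma=\sup j``\mu$. Then $\gamma<j(\mu)$, $\gamma\in j(C)$, and $\cf^N(\gamma)\ge\mu>\delta_0=j(\delta_0)$. Since $j$ is continuous at ordinals of cofinality $\omega$, the preimage under $j$ of a club in $\gamma$ is unbounded and $\omega$-closed in $\mu$. Hence $j(T_\xi)\cap\gamma$ is stationary in $\gamma$ for every $\xi<\mu$. So in $N$, the trace of $j(\vec T)$ at $\gamma$ contains $j``\mu$, and is therefore a cofinal subset of $\gamma$.

By elementarity, there is $\eta\in C$ with $\cf(\eta)>\delta_0$ such that $A=\tr(\vec T,\eta)$ is a cofinal subset of $\eta$. In particular, $A$ has no countable cofinal subset. Since $h\rest\eta$ is continuous, increasing and cofinal in $h(\eta)$, we have $A=\tr(\vec S,h(\eta))^W$. Now $A\neq\emptyset$ and $\cf^V(h(\eta))\ge\cf^W(\eta)>\delta_0$. By Remark \ref{rmrk:agree}, $A=\tr(\vec S,h(\eta))^V$. This contradicts the choice of $\vec S$.
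\end{proof}

It remains to make $\CT(\kappa^{+n})$ hold for all $n$ with $\kappa$ strongly compact. We do this in two steps. First, keeping $\kappa$ supercompact, we add stationary sets whose non-empty traces have only certain cofinalities below $\kappa$. Then we change all those cofinalities to $\omega$.

Call a cardinal $\nu$ \emph{marked} if $\nu=\alpha^{+k}$, where $\alpha$ is uncountable, $k<\omega$, and each of $\alpha,\alpha^+,\dots,\alpha^{+k}$ carries a uniform $\alpha$-complete ultrafilter. Then $\alpha$ is measurable, so $\alpha$ and $k$ are determined by $\nu$. A marked cardinal $\nu$ stays marked in any extension with no new subsets of $\nu$. Say that $\vec S$ is \emph{controlled at $\gamma$} if either $\tr(\vec S,\gamma)=\emptyset$, or
\begin{itemize}
\item[$(\dagger)$] there is a marked $\nu<\kappa$ such that $\cf(\gamma)=\nu^+$ and the order type of $\tr(\vec S,\gamma)$ has cofinality $\nu$.
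\end{itemize}

For regular $\mu\ge\kappa$, let $\R(\mu)$ consist of all functions $p:\beta+1\to\mu+1$, for $\beta<\mu^+$, such that
\begin{enumerate}
\item $p(\zeta)=\mu$ unless $\cf(\zeta)=\omega$, and
\item $\langle p^{-1}\{\xi\}\mid\xi<\mu\rangle$ is controlled at every $\gamma\le\beta$.
\end{enumerate}
The ordering is end-extension, and $\beta$ is called the \emph{top} of $p$.

\begin{lem}\label{lem:R}
$\R(\mu)$ is ${\le}\mu$-strategically closed. If $F$ is the union of a generic filter, then the sets $S_\xi=F^{-1}\{\xi\}$, for $\xi<\mu$, are pairwise disjoint stationary subsets of $E^{\mu^+}_\omega$, and $\vec S$ is controlled at every $\gamma<\mu^+$.
\end{lem}

\begin{proof}
Any condition can be lengthened by appending the value $\mu$ any number of times less than $\mu^+$. The strategy is to take the union of the play so far and append the value $\mu$ once. At a limit stage, the tops of the player's earlier moves form a club in the new top on which the value is $\mu$. So the trace there is empty, and the move is legal. Since no $\mu$-sequences are added, (2) shows that $\vec S$ is controlled at every $\gamma<\mu^+$.

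Given $\xi<\mu$, a condition $p_0$ and a name $\dot D$ for a club in $\mu^+$, choose $p_0\ge p_1\ge\cdots$ so that $p_{k+1}$ forces $\dot D$ to have an element above the top of $p_k$ and below the top of $p_{k+1}$. The supremum $\gamma$ of the tops has cofinality $\omega$. Hence $\bigcup_kp_k\cup\{\langle\gamma,\xi\rangle\}$ is a condition, and it forces $\gamma\in\dot D\cap\dot S_\xi$.
\end{proof}

\begin{prop}\label{prop:step1}
Suppose GCH holds and $\kappa$ is supercompact. There is a forcing extension $V_0$, preserving cofinalities above $\kappa$, in which $\kappa$ is supercompact, $2^\kappa=\kappa^+$, and the following holds. For each $n<\omega$, there is a sequence $\vec S^n$ of $\kappa^{+n}$ pairwise disjoint stationary subsets of $E^{\kappa^{+n+1}}_\omega$ which is controlled at every $\gamma<\kappa^{+n+1}$.
\end{prop}

\begin{proof}
Let $\ell$ be a Laver function for $\kappa$ \cite{laver}. Define an Easton support iteration $\LL$ of length $\kappa$ as follows. Suppose $\alpha$ is inaccessible, $\ell``\alpha\subseteq V_\alpha$, and $\ell(\alpha)$ is a pair whose first entry is an $\LL_\alpha$-name for a ${<}\alpha$-strategically closed partial ordering. Then we force with that partial ordering at stage $\alpha$. All other stages are trivial. Let $G\subseteq\LL$ be $V$-generic. Since $|\LL|=\kappa$, GCH holds in $V[G]$ at and above $\kappa$.

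In $V[G]$, let $\R$ be the full support iteration of length $\omega$ which forces with $\R(\kappa^{+n})$ at stage $n$. For $m\le\omega$, let $\R_m$ be the iteration of the first $m$ stages. Up to a dense subset, $|\R_n|\le\kappa^{+n}$ for $n<\omega$, and $|\R|\le\kappa^{+\omega+1}$. The part of $\R$ from stage $n$ on is ${\le}\kappa^{+n}$-strategically closed, so every $\kappa^{+n}$-sequence of ordinals added by $\R$ is added by $\R_n$. It follows that $\R$ preserves cofinalities and adds no subsets of $\kappa$.

The stages after $n$ add no subsets of $\kappa^{+n+1}$. So by Lemma \ref{lem:R}, the sequence $\vec S^n$ added at stage $n$ has the required properties after forcing with $\R$. It only remains to prove the following, whose case $m=\omega$ completes the proof.

\begin{claim*}
For every $m\le\omega$, $\R_m$ forces over $V[G]$ that $\kappa$ is supercompact.
\end{claim*}

We argue by induction on $m$. Let $g\subseteq\R_m$ be $V[G]$-generic. For $n<m$, write $g_n$ for its part at stage $n$, and $g_{<n}$ for its part before stage $n$. Fix a regular $\lambda>\kappa^{+\omega+1}$, and let $\chi=2^\lambda$. Choose a $\chi$-supercompactness embedding $j:V\to M$ with $j(\ell)(\kappa)=\langle\dot\R_m,\chi\rangle$. Then $j(\LL)=\LL*\dot\R_m*\dot\LL_{tail}$. The model $M[G][g]$ is closed under $\chi$-sequences in $V[G][g]$, and $\LL_{tail}$ is ${\le}\chi$-strategically closed in both models. Let $H\subseteq\LL_{tail}$ be $V[G][g]$-generic, and lift $j$ to
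$$j:V[G]\to N=M[G][g][H].$$

For $n<m$, let $\gamma_n=\sup j``\kappa^{+n+1}$. Let $\dot q_n$ be a $j(\R_n)$-name for
$$\bigcup\{j(p)(n)\mid p\in g\}\cup\{\langle\gamma_n,j(\kappa^{+n})\rangle\}.$$
Since $j``g\in N$, we can take $q=\langle\dot q_n\mid n<m\rangle$ in $N$. We show that $q$ is a condition in $j(\R_m)$ below every member of $j``g$. Suppose this has been shown for the first $n$ coordinates. Let $K\subseteq j(\R_n)$ be $V[G][g][H]$-generic with $q\rest n\in K$, and lift $j$ to $j:V[G][g_{<n}]\to N[K]$.

Put $\mu=\kappa^{+n}$ and $F=\bigcup g_n$. The value $q_n$ of $\dot q_n$ is $\bigcup j``g_n$, a function on $\gamma_n$, followed by the value $j(\mu)$. Also $\gamma_n<j(\mu^+)$. Every proper initial segment of $q_n$ is an initial segment of a condition. So we need only check that $q_n$ is controlled at $\gamma_n$ in $N[K]$, with $j(\kappa)$ in place of $\kappa$.

The models $N[K]$ and $V[G][g]$ have the same subsets of $\chi$. The set $j``\mu^+$ belongs to $N$, and it is unbounded and $\omega$-closed in $\gamma_n$. Thus $\cf(\gamma_n)=\mu^+$ in $N[K]$, and the closure of $j``\mu^+$ is a club whose points of cofinality $\omega$ all lie in $j``\mu^+$. For $\zeta<\mu^+$, we have $q_n(j(\zeta))=j(F(\zeta))$. Each $F^{-1}\{\xi\}$, for $\xi<\mu$, is stationary in $V[G][g]$ and hence in $N[K]$. Therefore the trace of $q_n$ at $\gamma_n$ is exactly $j``\mu$, which has order type $\mu$.

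By the induction hypothesis, $\kappa$ is supercompact in $V[G][g_{<n}]$, so $\mu$ is marked there. The stages from $n$ on add no subsets of $\mu$, so $\mu$ is marked in $V[G][g]$. The witnessing ultrafilters have size at most $\chi$. They therefore lie in $M[G][g]$, and witness that $\mu$ is marked in $N[K]$. Since $\mu<j(\kappa)$, $(\dagger)$ holds with $\nu=\mu$. So $q_n$ is a condition, and it extends every member of $j``g_n$.

Now force with $j(\R_m)$ below $q$, and lift $j$ to $V[G][g]$. The normal fine ultrafilter on $(\Pw_\kappa\lambda)^{V[G][g]}$ derived from $j``\lambda$ is a subset of a set of size $\chi$ in $V[G][g]$. It was added by $\LL_{tail}*j(\dot\R_m)$, which is ${\le}\chi$-strategically closed in $V[G][g]$. Hence it belongs to $V[G][g]$. This proves the Claim, and with it Proposition \ref{prop:step1}.
\end{proof}

\begin{prop}\label{prop:step2}
There is a $\kappa^+$-c.c.\ forcing extension $V_1$ of $V_0$ in which $\kappa$ is strongly compact, $2^\kappa=\kappa^+$, and $\CT(\kappa^{+n})$ holds for every $n<\omega$.
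\end{prop}

\begin{proof}
For $\alpha<\kappa$ measurable in $V_0$, let
$$I(\alpha)=\{k<\omega\mid\alpha^{+k}\text{ is marked in }V_0\}.$$
This is a non-empty initial segment of $\omega$. We define a Magidor iteration $\MM_\kappa$ which is trivial except at these $\alpha$. At stage $\alpha$, choose in $V_0^{\MM_\alpha}$ a uniform $\alpha$-complete ultrafilter on $\alpha^{+k}$ for each $k\in I(\alpha)$. Let $\q_\alpha$ be a tree Prikry forcing at $\alpha$ which uses each of these ultrafilters infinitely often, and no others.

To see that this is possible, suppose $\alpha\le\kappa$ is inaccessible and $\MM_\alpha$ has been defined. Then $\MM_\beta\in V_\alpha$ for all $\beta<\alpha$. Every condition in $\MM_\alpha$ is pure beyond some $\beta<\alpha$. Two conditions which are pure beyond $\beta$ and agree below $\beta$ are compatible. So $\MM_\alpha$ is $\alpha^+$-c.c., and it has size at most $2^\alpha$. The ultrafilters we need are provided by the following argument of Magidor \cite{magidor}.

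\begin{claim*}
If $G\subseteq\MM_\alpha$ is $V_0$-generic, then every $\alpha$-complete ultrafilter $U\in V_0$ extends to an $\alpha$-complete ultrafilter in $V_0[G]$.
\end{claim*}

\begin{proof}
Let $j:V_0\to M$ be the ultrapower by $U$. Then $j(\MM_\alpha)=\MM_\alpha*\dot\MM_{tail}$, where the tail has no non-trivial stage below $\alpha$. For $p\in\MM_\alpha$, $j(p)$ consists of $p$ followed by a pure condition. Put $\dot X_G\in U^*$ if, in $M[G]$, some pure condition in $\MM_{tail}$ forces $[id]\in j(\dot X)$.

If $p\in G$ forces $\dot X\subseteq\dot Y$, then the pure tail of $j(p)$ forces $j(\dot X)\subseteq j(\dot Y)$. Since any two pure conditions have a common pure extension, $U^*$ does not depend on the choice of names, and it is a proper filter extending $U$. By the Prikry property, it is an ultrafilter.

Suppose $\langle\dot X_\xi\mid\xi<\eta\rangle\in V_0$, where $\eta<\alpha$, names a sequence of members of $U^*$. Then $\langle j(\dot X_\xi)\mid\xi<\eta\rangle\in M$. By the $\alpha$-closure of $\le^*$ in $M[G]$, a single pure condition forces $[id]\in j(\dot X_\xi)$ for all $\xi<\eta$. Hence the intersection is in $U^*$.
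\end{proof}

An ultrafilter extending a uniform ultrafilter on $\alpha^{+k}$ contains all final segments. So the Claim shows that $\alpha$ stays regular and, with the chain condition, that $\q_\alpha$ can be defined as above.

Let $V_1$ be a generic extension of $V_0$ by $\MM_\kappa$. Applying the Claim at $\kappa$ to fine ultrafilters shows that $\kappa$ is strongly compact in $V_1$. Since $\MM_\kappa$ is $\kappa^+$-c.c.\ and has size at most $\kappa^+$, we still have $2^\kappa=\kappa^+$, and the members of each $\vec S^n$ remain stationary.

Fix $n<\omega$ and $\gamma<\kappa^{+n+1}$, and suppose that $\tr(\vec S^n,\gamma)^{V_1}\ne\emptyset$. Then $\gamma$ has uncountable cofinality in $V_1$, and the trace is non-empty in $V_0$. So $(\dagger)$ holds in $V_0$ for some marked $\nu=\alpha^{+k}<\kappa$. In the rest of the proof, successors are computed in $V_0$.

If $k+1\in I(\alpha)$, then $\q_\alpha$ gives $\nu^+$, and hence $\gamma$, cofinality $\omega$. So we must have $I(\alpha)=\{0,\dots,k\}$. Then $\q_\alpha$ has only $\nu$ many trunks, and $\MM_{\alpha+1}$ is $\nu^+$-c.c. The next non-trivial stage is a measurable cardinal of $V_0$ above $\alpha$, and so it is above $\nu^+$. By Proposition \ref{prop:magidor}, the rest of the iteration adds no subsets of $\nu^+$. Since $\cf^{V_0}(\gamma)=\nu^+$, it follows that $V_0$ and $V_1$ compute the same trace at $\gamma$. Its order type has cofinality $\nu$ in $V_0$, and $\q_\alpha$ makes $\cf(\nu)=\omega$. Thus $\vec S^n$ witnesses $\CT(\kappa^{+n})$ in $V_1$.
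\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V_1$ be as in Proposition \ref{prop:step2}. By Proposition \ref{prop:solovay}, $\theta^\kappa=\theta$ in $V_1$. Obtain $\bar V$ from $V_1$ by the preparation of Theorem \ref{thm:raise} followed by $\Add(\kappa,\theta)$. In $\bar V$, $\kappa$ is strongly compact and $2^\kappa=\theta$. This forcing is $\kappa^+$-c.c.\ and $\omega_1$-closed. It therefore preserves the cardinals $\kappa^{+n}$, the stationarity of the members of each $\vec S^n$, and all their traces. So $\CT(\kappa^{+n})$ holds in $\bar V$ for every $n$.

Let $W$ be a $\kappa$-tame outer model of $\bar V$ in which $\kappa$ is strongly compact. If $(\kappa^{+n})^W=(\kappa^{+n})^{\bar V}$, then this cardinal is regular in $W$. Proposition \ref{prop:obstruction} then gives $(\kappa^{+n+1})^W=(\kappa^{+n+1})^{\bar V}$. The theorem follows by induction on $n$.
\end{proof}

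\begin{cor}\label{cor:main}
Let $\bar V$ be the model of Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\theta\ge\kappa^{++}$, then no $\kappa$-tame forcing over $\bar V$ forces GCH at $\kappa$ and preserves the strong compactness of $\kappa$.
\item Suppose $\theta=\kappa^{+m}$, where $1\le m<\omega$, and let $\theta'$ be a cardinal of $\bar V$. Some $\kappa$-tame forcing makes $2^\kappa=\theta'$ and preserves the strong compactness of $\kappa$ if and only if $\theta'\ge\theta$ and $\cf(\theta')>\kappa$.
\item Suppose $\theta>\kappa^{+n}$, where $1\le n<\omega$. In every $\kappa$-tame extension of $\bar V$ in which $\kappa$ is strongly compact, $\Add(\kappa^{+n},1)$ destroys the strong compactness of $\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $W$ be a $\kappa$-tame extension in which $\kappa$ is strongly compact. By Theorem \ref{thm:main}, $2^\kappa\ge\kappa^{+k}$ holds in $W$ whenever $k<\omega$ and $\kappa^{+k}\le\theta$. This gives (1). Together with K\"onig's theorem, it gives the forward direction of (2). The converse follows from Theorem \ref{thm:raise} and Proposition \ref{prop:solovay}.

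For (3), forcing with $\Add(\kappa^{+n},1)$ over $W$ collapses $2^\kappa$ to $\kappa^{+n}$, and so collapses $\kappa^{+n+1}$. The result is still a $\kappa$-tame extension of $\bar V$. By Theorem \ref{thm:main}, $\kappa$ is not strongly compact there.
\end{proof}

\begin{rmrk}
Part (3) shows that with a tame preparation, \cite[Theorem 3.1]{adu} cannot in general be extended from $\Add(\kappa,\delta)$ to $\Add(\kappa^+,1)$. This holds although the latter is $\kappa^+$-directed closed and belongs to $L(\Ord^\kappa)$. So in Theorem \ref{thm:raise}, ``$\kappa$-stemmed'' cannot be replaced by ``$\kappa$-directed closed''.
\end{rmrk}

\section{Questions}\label{sec:ques}

Tameness is used in Proposition \ref{prop:obstruction} to keep the sets $S_\xi$ stationary and to keep their traces intact. A forcing which restores GCH at $\kappa$ over our model, with $\kappa$ strongly compact, would have to violate one of these. We do not know whether such a forcing exists, so the following part of \cite[Question 5.1]{adu} remains open.

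\begin{qst}
Is it consistent that $\kappa$ is strongly compact and that no forcing at all, tame or not, makes $2^\kappa=\kappa^+$ while preserving the strong compactness of $\kappa$?
\end{qst}

Our construction protects only the cardinals $\kappa^{+n}$.

\begin{qst}
Is it consistent that every $\kappa$-tame forcing which preserves the strong compactness of $\kappa$ preserves all cardinals above $\kappa$?
\end{qst}

Finally, Theorem \ref{thm:main} says nothing about raising the continuum function above $\kappa$. The following case of \cite[Question 5.3]{adu} is a natural test.

\begin{qst}
Suppose GCH holds and $\kappa$ is strongly compact. Can one force $2^\kappa=\kappa^+$ and $2^{\kappa^+}>\kappa^{++}$ while preserving the strong compactness of $\kappa$?
\end{qst}

\end{document}
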